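\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\Sat}{\mathsf{Sat}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\tow}{\mathcal{T}}
\newcommand{\HH}{\mathbf{K}}
\newcommand{\pow}[1]{\mathcal{P}(#1)}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\otp}{otp}

\title[Forcibility and the least Woodin cardinal]{Forcibility, the generic multiverse, and the universe below the least Woodin cardinal}
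\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assume there are class many Woodin cardinals, and let $\delta_0$ be the least one. We show that deciding which $\Sigma_2$-sentences are forcible reduces recursively to deciding which first order sentences can be forced to hold in $V_{\delta_0}$. Woodin derived such a reduction, to $V_{\delta_0+1}$, from the $\Omega$ Conjecture. Ours needs no conjecture. Hence the generic multiverse violates Woodin's First Multiverse Law outright.

We also show that the $\Omega$ Conjecture, which equates forcibility with consistency for all sentences, is equivalent to its restriction to the first order theory of $V_{\delta_0}$. The main tool is an analysis of forcing over $V$ with the stationary tower of a ground of $V_\delta$, for $\delta$ Woodin.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Forcibility and consistency}
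Viale \cite{V1,V2} showed that, granting large cardinals, a $\Pi_2$-sentence about $H_{\omega_2}$ is forcible exactly when it is consistent with the universal fragment of set theory in a suitable signature. His proof rests on Woodin's $\mathbb{P}_{\max}$ theory \cite{W1} and on the theorem of Asper\'o and Schindler \cite{AS}. He closes \cite{V1} by asking what remains of this picture higher in the cumulative hierarchy. For arbitrary sentences, the comparison of forcibility with consistency is the subject of Woodin's $\Omega$-logic.

\begin{Definition}
Assume there are class many Woodin cardinals, and let $\phi$ be an $\in$-sentence.
\begin{itemize}
\item $\phi$ is \emph{$\Omega$-satisfiable} if some condition of some poset forces $V_\alpha\models\phi$, for some $\alpha$. We write $\Sat$ for the set of such sentences.
\item Given a set of reals $A$, a countable transitive $M\models\ZFC$ is \emph{$A$-closed} if $A\cap M[g]\in M[g]$ for every set-generic extension $M[g]$ of $M$.\footnote{These models are called strongly $A$-closed in \cite{BCL}, where it is shown that they give the same provability relation as Woodin's original notion.}
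\item $\phi$ is \emph{$\Omega$-consistent} if for every universally Baire $A$ some $A$-closed model satisfies ``$\phi\in\Sat$''.
\end{itemize}
The \emph{$\Omega$ Conjecture} states that every $\Omega$-consistent sentence is $\Omega$-satisfiable.
\end{Definition}

The first item makes sense in any model of $\ZFC$. Every $\Sigma_2$-sentence can be put effectively in the form $\exists\alpha\,(V_\alpha\models\phi)$, so $\Sat$ encodes which $\Sigma_2$-sentences are forcible. Woodin proved that, with class many Woodin cardinals, set forcing does not change $\Sat$ and every sentence in $\Sat$ is $\Omega$-consistent (see \cite{BCL}). The $\Omega$ Conjecture is open.

\subsection*{The multiverse laws}
A \emph{ground} is an inner model of $\ZFC$ of which the universe is a set-generic extension. The \emph{generic multiverse} is obtained from $V$ by closing under set-generic extensions and grounds. A \emph{multiverse truth} is a sentence holding in all its universes. If one takes these to be the only truths of set theory, then the Continuum problem has no answer.

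Woodin \cite{W3} argued against this position. He proposed two laws, each expressing that truth in the universe should not reduce to truth in a fixed initial segment. Let $\delta_0$ denote the least Woodin cardinal, as computed in each universe.
\begin{description}
\item[First Multiverse Law] The set of $\Pi_2$ multiverse truths is not recursive in the set of multiverse truths of $V_{\delta_0+1}$.
\item[Second Multiverse Law] The set of $\Pi_2$ multiverse truths is not definable in $V_{\delta_0+1}$ across the multiverse.
\end{description}
He showed that both laws fail if there are class many Woodin cardinals \emph{and the $\Omega$ Conjecture holds}. Denying the conjecture has therefore been one of the ways left open to defend the generic multiverse; see the discussion in \cite{Ko}. As far as we know, neither law has been refuted without it.

\subsection*{Main results}
Let $\Theta(x)$ be the formula
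\begin{quote}
\emph{There are a ground $W$ and a Woodin cardinal $\gamma$ of $W$ such that $W\cap V_\gamma$ models that $x$ is $\Omega$-satisfiable.}
\end{quote}
It is first order by the definability of grounds (Fact \ref{fac:grounds}).

\begin{Theorem}\label{thm:main}
Assume there are class many Woodin cardinals. TFAE for any sentence $\phi$:
\begin{enumerate}[(A)]
\item $\phi$ is $\Omega$-satisfiable;
\item it is forcible that $V_{\delta_0}\models\Theta(\phi)$.
\end{enumerate}
Moreover there is $\lambda$ with the following property. If $G$ is $V$-generic for $Q$, and $\delta=\delta_0^{V[G]}$ is larger than $\lambda$ and the rank of $Q$, then
\begin{equation}\label{eq:def}
\Sat=\{\phi: V[G]_\delta\models\Theta(\phi)\}.
\end{equation}
\end{Theorem}

\begin{Corollary}\label{cor:law}
Assume there are class many Woodin cardinals. The $\Pi_2$ multiverse truths are many-one reducible to the multiverse truths of $V_{\delta_0}$. In particular the generic multiverse violates the First Multiverse Law.
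\end{Corollary}

This removes the $\Omega$ Conjecture from Woodin's theorem on the first law, and it lowers the level from $V_{\delta_0+1}$ to $V_{\delta_0}$.

For a sentence $\chi$, let $\chi^{\delta_0}$ say that there is no largest ordinal, that there is a Woodin cardinal, and that $V_{\delta_0}\models\chi$. Thus $\chi^{\delta_0}\in\Sat$ if and only if $V_{\delta_0}\models\chi$ is forcible. The next result shows that extending the agreement of forcibility and consistency to $V_{\delta_0}$ is as hard as extending it to all sentences.

\begin{Theorem}\label{thm:omega}
Assume there are class many Woodin cardinals. TFAE:
\begin{enumerate}[(A)]
\item the $\Omega$ Conjecture;
\item every $\Omega$-consistent sentence of the form $\chi^{\delta_0}$ is $\Omega$-satisfiable.
\end{enumerate}
\end{Theorem}

Woodin used Tarski's theorem, together with the $\Omega$ Conjecture, to limit generic absoluteness (see \cite{W2,KW1}). By (\ref{eq:def}), his argument applies unconditionally in a dense class of forcing extensions.

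\begin{Corollary}\label{cor:tarski}
Let $V[G]$ and $\delta$ be as in the last part of Theorem \ref{thm:main}. Suppose $V[G]_\alpha\models\Psi$ for a limit ordinal $\alpha>\delta$. Then $\Psi$ does not make the theory of $V_{\delta_0}$ generically absolute: for some $\chi$, both $\Psi\wedge\chi^{\delta_0}$ and $\Psi\wedge(\neg\chi)^{\delta_0}$ are $\Omega$-satisfiable.
\end{Corollary}

We do not decide the $\Omega$ Conjecture or the second law. Nor do we reach levels as low as $H_{\omega_3}$. These limits are discussed in Section \ref{sec:questions}.

\subsection*{Why the least Woodin cardinal is the critical case}
For an initial segment with unboundedly many Woodin cardinals, a reduction as in Theorem \ref{thm:main} follows at once from the generic invariance of $\Sat$ inside that segment. But $V_{\delta_0}$ has no Woodin cardinals. To bring a witness for $\phi$ below $\delta_0$ we have to collapse it, and then it survives only in a ground of $V_{\delta_0}$.

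The difficulty is to show that what such a ground says can be trusted. A ground $W$ of $V_\delta$ need not be an initial segment of a ground of $V$. For example, the generic filter leading from $W$ to $V_\delta$ may be coded in the continuum function class many times above $\delta$, and then it lies in every ground of $V$. Nor are we given $W$-names for the unbounded subsets of $V_\delta$. The following theorem overcomes this.

\begin{Theorem}\label{thm:tower}
Let $\delta$ be Woodin, and let $W$ be a ground of $V_\delta$, with $V_\delta=W[g]$ for a $W$-generic $g\subseteq P\in W$. Let $H$ be generic \emph{over $V$} for the stationary tower of $W$, and let $j:W\to N$ be the generic ultrapower. Then $N$ is well-founded of height $\delta$. Identifying it with its transitive collapse, we have that $W\subseteq N$, that $g$ is $N$-generic, and that
\[
V[H]_\delta=N[g].
\]
\end{Theorem}

When $P$ is trivial this is part of Woodin's basic theorem on the stationary tower, and our proof adapts his argument as presented in \cite[Section 2.5]{La}. The additional point is that a dense set of $V$ is handled through the supersets in $W$ of one of its initial segments. No name for the whole set is needed.

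\subsection*{Structure of the paper}
\begin{itemize}
\item Section \ref{sec:prelim} states the results we quote on grounds and on the stationary tower.
\item Section \ref{sec:tower} proves Theorem \ref{thm:tower}.
\item Section \ref{sec:reduction} proves Theorem \ref{thm:main} and its corollaries.
\item Section \ref{sec:omega} proves Theorem \ref{thm:omega}. Only this section uses determinacy.
\item Section \ref{sec:questions} lists what is left open.
\end{itemize}

\section{Grounds, extenders, and the stationary tower}\label{sec:prelim}

\begin{notation}
For a transitive model $W$ we write $W_\xi$ for $W\cap V_\xi$.
\end{notation}

We use two elementary properties of $\Sat$ without comment. If $V_\xi\models\ZFC$ and $V_\xi\models\phi\in\Sat$, then $\phi\in\Sat$. If $\phi\in\Sat$ holds in a set-generic extension of $V$, then it holds in $V$.

\subsection{Grounds and extenders}

\begin{fact}[Laver \cite{Lav}, Woodin; in this form \cite{FHR}]\label{fac:grounds}
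There is a formula defining classes $W_r$, uniformly in a parameter $r$, such that in any model of $\ZFC$ the classes so defined are exactly its grounds.
\end{fact}

An embedding $k:V\to M$ with critical point $\kappa$ is a \emph{natural $\lambda$-strongness embedding} if $V_\lambda\subseteq M$ and $M=\{k(h)(s):h\in V,\ s\in V_\lambda\}$.

Let $\delta$ be Woodin and $A\subseteq V_\delta$. Then there are arbitrarily large $\kappa<\delta$ which are \emph{$A$-strong} in the following sense. For every successor ordinal $\lambda\in(\kappa,\delta)$ there is a natural $\lambda$-strongness embedding $k$, given by an extender in $V_\delta$, with critical point $\kappa$, with $k(\kappa)>\lambda$, and with
\[
k(A\cap V_\kappa)\cap V_\lambda=A\cap V_\lambda .
\]

\begin{fact}[Hamkins, Woodin \cite{HW}]\label{fac:HW}
Let $W[g]$ be a generic extension of $W\models\ZFC$ by a poset in $W_\kappa$, and let $\lambda>\kappa$ be a successor ordinal. Let $k$ be a natural $\lambda$-strongness embedding of $W[g]$ with critical point $\kappa$. Then $k\restriction W:W\to W'$ is an elementary embedding definable in $W$, and $W_\lambda\subseteq W'\subseteq W$.
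\end{fact}

Moreover small forcing neither creates nor destroys measurable or Woodin cardinals (see \cite{HW}). So the existence of class many Woodin cardinals is invariant across the generic multiverse.

\subsection{Stationary sets}
A set $a$ with $\bigcup a\neq\emptyset$ is \emph{stationary} if for every $F:(\bigcup a)^{<\omega}\to\bigcup a$ some $X\in a$ is closed under $F$. For stationary $a,b$ we let $b\leq a$ if $\bigcup a\subseteq\bigcup b$ and $X\cap\bigcup a\in a$ for all $X\in b$.

\begin{fact}[see {\cite[Chapter 2]{La}}]\label{fac:stat}
Let $a$ be stationary.
\begin{enumerate}
\item\label{stat:lift} If $\bigcup a\subseteq H_\theta$ and $y\in H_\theta$, there is $Z\prec H_\theta$ with $y\in Z$ and $Z\cap\bigcup a\in a$. We may take $|Z|\leq|\bigcup a|+\aleph_0$.
\item\label{stat:fodor} If $f(X)\in X$ for all $X\in a$, then $f$ is constant on a stationary $b\subseteq a$ with $\bigcup b=\bigcup a$.
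\item\label{stat:jonsson} If $\eta$ is measurable and $a\in V_\eta$, then
\[
\textstyle\{X\subseteq V_\eta: X\cap\bigcup a\in a\text{ and }\otp(X\cap\eta)=\eta\}
\]
is stationary, with union $V_\eta$.
\end{enumerate}
\end{fact}

\subsection{The generic ultrapower}
Let $W$ be a transitive model of $\ZFC$. Its \emph{stationary tower} $\tow$ consists of all the sets which are stationary in $W$, ordered as above. Let $H\subseteq\tow$ be a filter meeting every dense class definable in $W$ from parameters.

The generic ultrapower $N$ consists of the classes $[f]$ of functions $f\in W$ whose domain is $\pow{x}^W$ for some $x\in W$. The map $j:W\to N$ is given by the constant functions. We identify the well-founded part of $N$ with a transitive set. The following facts need no large cardinals.

\begin{fact}[see {\cite[Chapter 2]{La}}]\label{fac:ult}
\L o\'s's theorem holds, $j$ is elementary, and the identity on $\pow{x}^W$ represents $j[x]$. Consequently:
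\begin{enumerate}
\item\label{ult:rep} For transitive $x\in W$, both $x$ and $j\restriction x$ are in $N$. Each $y\in x$ is represented by the function $e_y$ sending $X\subseteq x$ to the image of $y$ under the transitive collapse of $X$. An ordinal $\eta$ is represented by $X\mapsto\otp(X\cap\eta)$.
\item\label{ult:H} For $a\in\tow$, we have $a\in H$ if and only if $j[\bigcup a]\in j(a)$. Hence $H\cap W_\xi\in N$ for every limit ordinal $\xi\in W$.
\end{enumerate}
\end{fact}

\section{Forcing over $V$ with the tower of a ground of $V_\delta$}\label{sec:tower}

Throughout this section $\delta,W,P,g$ are as in Theorem \ref{thm:tower}, and $\tow$ is the stationary tower of $W$. Both $W$ and $\tow$ are subsets of $V_\delta$, so $\tow$ is a set-sized forcing in $V$.

\subsection{Capturing dense sets}
In this subsection we argue in $W$. Fix an inaccessible $\kappa$ and let $\HH=H_{\kappa^+}$. Let $\theta$ be a sufficiently large regular cardinal.

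\begin{definition}
Let $X,Y$ be elementary submodels of $\HH$, or of $H_\theta$, containing $\kappa$, and let $E\subseteq\tow\cap W_\kappa$.
\begin{itemize}
\item $X\sqsubseteq Y$ if $X\subseteq Y$ and $Y\cap W_{\sup(X\cap\kappa)}=X\cap W_\kappa$.
\item $X$ \emph{captures} $E$ if $X\cap\bigcup c\in c$ for some $c\in E\cap X$.
\item $s_E$ is the set of $X\prec\HH$ of size less than $\kappa$ for which there is no $Y\prec\HH$ of size less than $\kappa$ such that $X\sqsubseteq Y$ and $Y$ captures $E$.
\item $E$ is \emph{semiproper} if there is $F:\HH^{<\omega}\to\HH$ under which no member of $s_E$ is closed.
\end{itemize}
\end{definition}

The relation $\sqsubseteq$ is transitive, and the union of a $\sqsubseteq$-chain is a $\sqsubseteq$-extension of each of its members. If $X\sqsubseteq Y$ and $c\in X\cap W_\kappa$, then $Y\cap\bigcup c=X\cap\bigcup c$. So $\sqsubseteq$ preserves capturing.

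The next lemma is due to Woodin. We include the proof to fix the exact form we need.

\begin{lemma}\label{lem:capture}
For every $a\in\tow\cap W_\kappa$ there is $b\leq a$ in $\tow$ such that every semiproper $E\subseteq\tow\cap W_\kappa$ is predense below $b$.
\end{lemma}

\begin{proof}
Let $b$ be the set of $X\prec\HH$ such that $X\cap\bigcup a\in a$ and $X$ captures every semiproper $E\in X$.

\begin{claim}\label{cl:step}
Let $X\prec H_\theta$ have size less than $\kappa$ and contain $\kappa$ and a semiproper $E$. Then some $Y\prec H_\theta$ of size less than $\kappa$ with $X\sqsubseteq Y$ captures $E$.
\end{claim}

\begin{proof}
$X$ contains a function witnessing that $E$ is semiproper, so $X\cap\HH\notin s_E$. Take $Y_0\prec\HH$ of size less than $\kappa$ which captures $E$, with $X\cap\HH\sqsubseteq Y_0$. Let
\[
Y=\{f(u): f\in X\text{ is a function with domain }W_\kappa,\ u\in Y_0\cap W_\kappa\}.
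\]
By the Tarski--Vaught test, $X\subseteq Y\prec H_\theta$. Every function from $W_\kappa$ to $W_\kappa$ in $X$ belongs to $X\cap\HH\subseteq Y_0$. Hence $Y\cap W_\kappa=Y_0\cap W_\kappa$, and $Y$ is as required.
\end{proof}

We check that $b$ is stationary with union $\HH$. Given $F:\HH^{<\omega}\to\HH$, choose $X_0\prec H_\theta$ of size less than $\kappa$ with $F,a,\kappa\in X_0$ and $X_0\cap\bigcup a\in a$. Given $X_n$, apply Claim \ref{cl:step} along a continuous $\sqsubseteq$-chain, once for each semiproper $E\in X_n$. This gives $X_{n+1}\sqsupseteq X_n$ capturing all these sets, and $|X_{n+1}|<\kappa$ by regularity. Then $\HH\cap\bigcup_nX_n$ is in $b$ and is closed under $F$. So $b\in\tow$, and $b\leq a$.

Now let $E$ be semiproper and $b'\leq b$. By shrinking $b'$ we may assume that $E\in X$ for all $X\in b'$. For each such $X$ choose $c_X\in E\cap X$ with $X\cap\bigcup c_X\in c_X$. By Fact \ref{fac:stat}(\ref{stat:fodor}), $c_X$ has a constant value $c$ on some $b''\subseteq b'$ with $b''\leq b'$. Then $b''\leq c$.
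\end{proof}

\subsection{Dense sets of $V$}
We now return to $V$.

\begin{lemma}\label{lem:presat}
Let $\beta<\delta$, let $\langle D_i:i<\beta\rangle\in V$ be a sequence of dense subsets of $\tow$, and let $a\in\tow$. There are $\kappa<\delta$ and $b\leq a$ such that $D_i\cap V_\kappa$ is predense below $b$ for all $i<\beta$.
\end{lemma}

\begin{proof}
Let $A=\{\langle i,c\rangle:i<\beta,\ c\in D_i\}$. Fix an $A$-strong $\kappa<\delta$ with $\beta,a,P\in V_\kappa$. Then $\kappa$ is inaccessible in $W$, and we use the notions of the previous subsection for this $\kappa$.

\begin{claim}\label{cl:super}
If $i<\beta$, $E\in W$ and $D_i\cap V_\kappa\subseteq E\subseteq\tow\cap W_\kappa$, then $E$ is semiproper in $W$.
\end{claim}

\begin{proof}
Suppose not. Then $s_E\in\tow$ and $\bigcup s_E=\HH$. Choose $c\in D_i$ with $c\leq s_E$, and a successor ordinal $\lambda\in(\kappa,\delta)$ with $\langle i,c\rangle\in V_\lambda$. Let $k$ witness for $\lambda$ that $\kappa$ is $A$-strong. Since $k(i)=i$,
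\[
c\in k(D_i\cap V_\kappa)\subseteq k(E).
\]
The extender giving $k$ is in $V_\delta$, so $k\restriction V_\delta$ is a natural $\lambda$-strongness embedding of $V_\delta=W[g]$. By Fact \ref{fac:HW}, $k\restriction W:W\to W'$ is definable in $W$, and $W_\lambda\subseteq W'\subseteq W$. In particular $k\restriction\HH\in W$.

In $W$, take a large regular $\theta$ and $Z\prec H_\theta$ such that $c$ and $k\restriction\HH$ are in $Z$ and $Z\cap\bigcup c\in c$. Let $X=Z\cap\HH$. Then $X\in s_E$, because $c\leq s_E$. Thus $X$ has size less than $\kappa$ in $W$, and
\[
k[X]=k(X)\in k(s_E).
\]
Let $I=(Z\cap\bigcup c)\cup\{c\}$ and
\[
Y=\{k(f)(u): f\in X\text{ is a function with domain }W_\kappa,\ u\in I^{<\omega}\}.
\]
We have $c\in W'$ and $Z\cap\bigcup c\in c$, so $I\in W'$. Also $I$ has rank less than $k(\kappa)$. Hence $Y$ is defined in $W'$ from $k(X)$ and $I$, and has size less than $k(\kappa)$ there.

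In $W$ the structure $\HH$ is closed under $\kappa$-sequences, so $X$ contains Skolem functions for any formula whose parameters are given by functions in $X$ with domain $W_\kappa$. By the Tarski--Vaught test,
\[
k(X)\cup I\subseteq Y\prec k(\HH).
\]
Moreover $Y\subseteq Z$, since $k\restriction\HH\in Z$ and $X\cup I\subseteq Z$. This has two consequences.
\begin{itemize}
\item $Y\cap\bigcup c=Z\cap\bigcup c\in c$, and $c\in k(E)\cap Y$. So $Y$ captures $k(E)$.
\item Let $\xi=\sup(X\cap\kappa)<\kappa$. We have $k(X)\cap W'_{k(\kappa)}=k(X\cap W_\kappa)=X\cap W_\kappa$, and $Y\cap W_\xi\subseteq Z\cap W_\kappa=X\cap W_\kappa$. So $k(X)\sqsubseteq Y$ in the sense of $W'$ and $k(\kappa)$.
\end{itemize}
These contradict $k(X)\in k(s_E)$.
\end{proof}

Let $b\leq a$ be given by Lemma \ref{lem:capture} in $W$. Fix $i<\beta$ and $b'\leq b$. We must find a member of $D_i\cap V_\kappa$ compatible with $b'$.

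The set $D_i\cap V_\kappa$ is in $V_\delta$, so it equals $\dot D^g$ for some $P$-name $\dot D\in W$. For $p\in P$ define in $W$
\[
E_p=\{c\in\tow\cap W_\kappa:\exists q\leq p\ (q\Vdash\check c\in\dot D)\}.
\]
Define also in $W$
\[
R=\{q\in P:\exists c\in\tow\cap W_\kappa\ (q\Vdash\check c\in\dot D\text{ and }c\text{ is compatible with }b')\}.
\]
If $p\in g$ then $E_p\supseteq D_i\cap V_\kappa$. By Claim \ref{cl:super}, $E_p$ is semiproper, and so it is predense below $b$. Therefore every $p\in g$ has an extension in $R$.

The conditions which either belong to $R$ or have no extension in $R$ form a dense set in $W$. It follows that $g$ meets $R$. This yields $c\in\dot D^g=D_i\cap V_\kappa$ compatible with $b'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tower}}

\begin{proof}
Since $H$ is $V$-generic, it meets all dense classes definable in $W$. So Fact \ref{fac:ult} applies, and in particular $W\subseteq N$.

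\emph{$N$ is well-founded of height $\delta$.} The measurable cardinals of $V_\delta$ above the rank of $P$ are measurable in $W$, and they are cofinal in $\delta$. By Fact \ref{fac:stat}(\ref{stat:jonsson}) and genericity, for cofinally many $\eta<\delta$ some condition in $H$ consists of sets $X\subseteq W_\eta$ with $\otp(X\cap\eta)=\eta$. For these $\eta$, Fact \ref{fac:ult}(\ref{ult:rep}) gives $j(\eta)=\eta$. Every $[f]$ is an element of $j(\operatorname{ran}f)$, so $j[\delta]$ is cofinal in the ordinals of $N$. Hence these are well-ordered in type $\delta$.

\emph{$g$ is $N$-generic.} Let $[f]\in N$ be a dense subset of $P$, and let $c_0\in H$ force this over $V$. For $c\in\tow$ and $p\in P$, the relation $c\Vdash\check p\in[f]$ is definable in $W$. Indeed, by \L o\'s's theorem it holds if and only if, after lifting to a common base set, the $X\in c$ with $e_p(X)\notin f(X)$ form a nonstationary set. So for each $c\leq c_0$ the set
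\[
\{p\in P:\exists c'\leq c\ (c'\Vdash\check p\in[f])\}
\]
belongs to $W$. It is dense in $P$, so it meets $g$. Thus the conditions forcing $[f]\cap\check g\neq\emptyset$ are dense below $c_0$.

It follows that $N[g]$ is a transitive model of $\ZFC$ of height $\delta$, and that
\[
V_\delta=W[g]\subseteq N[g]\subseteq V[H]_\delta .
\]

\emph{Every bounded subset of $\delta$ in $V[H]$ is in $N[g]$.} Let $\dot y\in V$ be a $\tow$-name for a subset $y$ of some $\beta<\delta$. Let $D_i$ be the set of conditions deciding $\check\imath\in\dot y$. By Lemma \ref{lem:presat} and genericity, there is a limit ordinal $\kappa<\delta$ such that $H$ meets $D_i\cap V_\kappa$ for all $i<\beta$. The relation
\[
B=\{\langle i,c\rangle\in\beta\times(\tow\cap W_\kappa):c\Vdash\check\imath\in\dot y\}
\]
is an element of $V_\delta\subseteq N[g]$, and $H\cap W_\kappa\in N$ by Fact \ref{fac:ult}(\ref{ult:H}). Hence
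\[
y=\{i<\beta:\exists c\in H\cap W_\kappa\ \langle i,c\rangle\in B\}\in N[g].
\]

Finally we show by induction on $\xi<\delta$ that $V[H]_\xi=N[g]_\xi$. Limit steps are trivial. For the successor step, fix in $N[g]$ a bijection between $N[g]_\xi$ and some $\beta<\delta$, and apply the previous paragraph.
\end{proof}

We also record a standard observation. For infinite $\xi<\delta$, let $a_\xi\in\tow$ be the set of countable subsets of $\xi$, as computed in $W$. If $a_\xi\in H$, then $\xi$ is countable in $N$ by Fact \ref{fac:ult}(\ref{ult:H}).

\section{Forcibility is decided by $V_{\delta_0}$}\label{sec:reduction}

\subsection{Grounds of $V_\delta$ are sound for forcibility}
The first lemma is the local form of Woodin's generic invariance theorem.

\begin{lemma}[Woodin]\label{lem:invariance}
Let $\gamma$ be Woodin, $P\in V_\gamma$, and $V_\gamma\models\phi\in\Sat$. Then $P$ forces that $\phi\in\Sat$.
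\end{lemma}

\begin{proof}
Let $p\in P$ and $\xi=2^{|P|}+\aleph_0$. Apply Theorem \ref{thm:tower} to $\gamma$ and the trivial ground $V_\gamma$, with $a_\xi\in H$. Then $V[H]_\gamma$ is elementarily equivalent to $V_\gamma$, so $\phi\in\Sat$ holds in $V[H]$.

Since $\xi$ is countable in $V[H]$, this model contains a $V$-generic $g\subseteq P$ with $p\in g$. By the intermediate model theorem, $V[H]$ is a generic extension of $V[g]$. So $\phi\in\Sat$ holds in $V[g]$. Thus no $p$ forces $\phi\notin\Sat$.
\end{proof}

\begin{theorem}\label{thm:sound}
If $\delta$ is Woodin and $V_\delta\models\Theta(\phi)$, then $\phi\in\Sat$.
\end{theorem}

\begin{proof}
Let $V_\delta=W[g]$ with $g\subseteq P$, and let $\gamma$ be Woodin in $W$ with $W_\gamma\models\phi\in\Sat$. Typically $P$ collapses $\gamma$, so Lemma \ref{lem:invariance} cannot be applied in $W$. We first move $\gamma$ above $P$.

Choose an infinite $\xi<\delta$ larger than the rank of $P$. Let $H$ and $j:W\to N$ be as in Theorem \ref{thm:tower}, with $a_\xi\in H$. Then $\xi<\omega_1^N<j(\gamma)$, so $P\in N_{j(\gamma)}$. By elementarity, $j(\gamma)$ is Woodin in $N$ and $N_{j(\gamma)}\models\phi\in\Sat$.

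Since $g$ is $N$-generic for $P$, Lemma \ref{lem:invariance} applied in $N$ gives $N[g]\models\phi\in\Sat$. But $N[g]=V[H]_\delta$. Hence $\phi\in\Sat$ holds in $V[H]$, and therefore in $V$.
\end{proof}

In the other direction we need only the following.

\begin{lemma}\label{lem:complete}
Let $\gamma$ be Woodin with $V_\gamma\models\phi\in\Sat$. Let $G$ be $V$-generic for $Q$, and let $\delta$ be inaccessible in $V[G]$ and larger than $\gamma$ and the rank of $Q$. Then $V[G]_\delta\models\Theta(\phi)$.
\end{lemma}

\begin{proof}
We have $V[G]_\delta=V_\delta[G]$, so $V_\delta$ is a ground of $V[G]_\delta$. The cardinal $\gamma$ is Woodin in $V_\delta$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and its corollaries}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose $V[G]$ models $V_{\delta_0}\models\Theta(\phi)$. By Theorem \ref{thm:sound} applied in $V[G]$, we have $\phi\in\Sat$ there, hence in $V$. This proves (B)$\Rightarrow$(A) and the inclusion $\supseteq$ in (\ref{eq:def}).

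There are countably many sentences, so we can fix a Woodin cardinal $\lambda$ such that $V_\lambda\models\phi\in\Sat$ for all $\phi\in\Sat$. Lemma \ref{lem:complete}, with $\gamma=\lambda$, gives the inclusion $\subseteq$ in (\ref{eq:def}). The hypothesis of (\ref{eq:def}) holds for $Q=\Coll(\omega,\lambda)$, and this proves (A)$\Rightarrow$(B).
\end{proof}

The hypothesis of (\ref{eq:def}) also holds for any forcing followed by a sufficiently large collapse to $\omega$. So the extensions in which $\Sat$ is definable without parameters in $V_{\delta_0}$ are dense.

\begin{proof}[Proof of Corollary \ref{cor:law}]
Every universe of the multiverse has class many Woodin cardinals, so by Lemma \ref{lem:invariance} they all compute the same set $\Sat$. Hence a $\Sigma_2$-sentence holds in some universe if and only if it is forcible over $V$. This applies in particular to the statement $V_{\delta_0}\models\Theta(\phi)$.

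By Theorem \ref{thm:main}, the $\Pi_2$-sentence $\neg\exists\alpha\,(V_\alpha\models\phi)$ is a multiverse truth if and only if $\neg\Theta(\phi)$ holds in the $V_{\delta_0}$ of every universe. This is the required reduction. Finally, $V_{\delta_0}$ is uniformly definable in $V_{\delta_0+1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tarski}]
Suppose there is no such $\chi$. Whenever $V[G]_\delta\models\chi$, the structure $V[G]_\alpha$ witnesses that $\Psi\wedge\chi^{\delta_0}\in\Sat$. By our assumption the converse holds as well. So by (\ref{eq:def}), for every $\chi$,
\[
V[G]_\delta\models\chi\quad\text{if and only if}\quad V[G]_\delta\models\Theta(\Psi\wedge\chi^{\delta_0}).
\]
This contradicts Tarski's theorem on the undefinability of truth.
\end{proof}

\section{The $\Omega$ Conjecture is a statement about $V_{\delta_0}$}\label{sec:omega}

In this section we assume there are class many Woodin cardinals. To prove Theorem \ref{thm:omega} we must show that the translation $\phi\mapsto\Theta(\phi)^{\delta_0}$ preserves $\Omega$-consistency. For this we add Woodin cardinals on top of a closed model.

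\subsection{Adding a Woodin cardinal to a closed model}

\begin{fact}[Martin, Steel, Woodin; see \cite{La,St}]\label{fac:UB}
If $B$ is universally Baire, then $L(B,\mathbb R)\models\AD+\DC$ and every set of reals in $L(B,\mathbb R)$ is universally Baire. Every universally Baire set has a universally Baire scale. Hence universally Baire relations have universally Baire uniformizations.
\end{fact}

\begin{fact}[Woodin; see {\cite[Section 5]{KW2}}]\label{fac:HOD}
Assume $\mathsf{ZF}+\AD+\DC$, and let $S$ be a set of ordinals. For a Turing cone of reals $x$, the ordinal $\omega_2^{L[S,x]}$ is a Woodin cardinal in $\HOD_S^{L[S,x]}$.
\end{fact}

The following is a standard consequence of these facts.

\begin{lemma}\label{lem:addWoodin}
For every universally Baire $A$ there is a universally Baire $A'$ with the following property. If $M$ is $A'$-closed and $\alpha\in M$ is an infinite ordinal, then there is an $A$-closed $M'$ such that $M'_\alpha=M_\alpha$ and $M'$ has a Woodin cardinal above $\alpha$.
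\end{lemma}

\begin{proof}
By Fact \ref{fac:UB}, there is a universally Baire $B$ such that $L(B,\mathbb R)$ contains a tree $T$ projecting to $A$. Let $S\in L(B,\mathbb R)$ be a set of ordinals coding $T$. For countable $\beta$ and $a\subseteq\beta$, let $C(\beta,a)$ be the family of subsets of $\beta$ which are ordinal definable in $L(B,\mathbb R)$ from $S$ and $a$. By $\AD$ this family is countable.

Consider the relation which holds of reals $z,w$ when $z$ codes a pair $(\beta,a)$ and $w$ enumerates $C(\beta,a)$ relative to this coding. It belongs to $L(B,\mathbb R)$, so it is uniformized by a universally Baire function $F$. Let $A'$ code the set $\{(z,n):n\in F(z)\}$.

Let $M$ be $A'$-closed, and let $a\subseteq\beta$ be in $M$. For any $M$-generic $h\subseteq\Coll(\omega,\beta)$, the model $M[h]$ contains a code $z$ for $(\beta,a)$. It then contains $F(z)$, so $C(\beta,a)\subseteq M[h]$. Using two mutually generic filters, we get $C(\beta,a)\subseteq M$.

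Now choose $a\subseteq\beta$ in $M$ coding a relation on $\beta$ isomorphic to $(M_\alpha,\in)$. Working in $L(B,\mathbb R)$, let
\[
N_x=\HOD_{S,a}^{L[S,a,x]}.
\]
This model and its canonical well-order depend only on the Turing degree of $x$. By Martin's cone theorem, for each $\xi<\omega_1$ either the $\xi$-th subset of $\beta$ in $N_x$ is undefined on a cone, or it has a constant value $y_\xi$ on a cone. The sets $y_\xi$ are distinct members of $C(\beta,a)$, so the first alternative holds for some $\xi<\omega_1$. Intersecting countably many cones, we find $x$ such that:
\begin{itemize}
\item $\pow{\beta}\cap N_x\subseteq C(\beta,a)\subseteq M$;
\item $\alpha$ is countable in $L[S,a,x]$;
\item $\omega_2^{L[S,a,x]}$ is Woodin in $N_x$ (Fact \ref{fac:HOD}).
\end{itemize}
The isomorphism between the relation coded by $a$ and $M_\alpha$ lies in both $M$ and $N_x$. By the first item and induction on rank, $N_x\cap V_\alpha=M_\alpha$.

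Under $\AD$, $\omega_1$ is Mahlo in every inner model of $\ZFC$. So there is a countable $\eta>\omega_2^{L[S,a,x]}$ which is inaccessible in $N_x$, and $M'=N_x\cap V_\eta$ is countable. Any $M'$-generic filter $h$ for a poset in $M'$ is $N_x$-generic, and $M'[h]=N_x[h]\cap V_\eta$. Since $T\in N_x$, absoluteness of well-foundedness gives $A\cap M'[h]=p[T]^{N_x[h]}\in M'[h]$. So $M'$ is $A$-closed.
\end{proof}

\subsection{Proof of Theorem \ref{thm:omega}}

\begin{proof}
(A)$\Rightarrow$(B) is trivial. Assume (B), and let $\phi$ be $\Omega$-consistent. We show that $\Theta(\phi)^{\delta_0}$ is $\Omega$-consistent.

Let $A$ be universally Baire. Obtain $A'$ from $A$, and $A''$ from $A'$, by Lemma \ref{lem:addWoodin}. Take an $A''$-closed $M$ satisfying $\phi\in\Sat$, and let $\alpha$ be a $\beth$-fixed point of $M$ above a witness for this.

The lemma gives an $A'$-closed $M'$ with $M'_\alpha=M_\alpha$ and a Woodin cardinal $\gamma>\alpha$. A second application gives an $A$-closed $M''$ with $M''_{\gamma+\omega}=M'_{\gamma+\omega}$ and a Woodin cardinal above $\gamma$. In $M''$ the cardinal $\gamma$ is Woodin and $V_\gamma\models\phi\in\Sat$.

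After forcing over $M''$ with $\Coll(\omega,\gamma)$ there is still a Woodin cardinal, and the least one is larger than $\gamma$. By Lemma \ref{lem:complete}, $M''$ satisfies $\Theta(\phi)^{\delta_0}\in\Sat$.

Thus $\Theta(\phi)^{\delta_0}$ is $\Omega$-consistent. By (B) it is $\Omega$-satisfiable, and by Theorem \ref{thm:main} so is $\phi$.
\end{proof}

\section{Some questions and comments}\label{sec:questions}

\subsection*{Does the Second Multiverse Law fail outright?}
By Theorem \ref{thm:sound}, in every universe $\Theta$ defines in $V_{\delta_0}$ a subset of $\Sat$. By Theorem \ref{thm:main}, it defines all of $\Sat$ in a dense class of extensions. To refute the second law one needs a definition in every universe, including those in which $V_{\delta_0}$ has no nontrivial ground. We do not know how to obtain this without the $\Omega$ Conjecture. It would remove the restriction on $V[G]$ from Corollary \ref{cor:tarski}, with $V_{\delta_0+1}$ in place of $V_{\delta_0}$.

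\subsection*{Can $V_{\delta_0}$ be replaced by $H_{\omega_2}$ or $H_{\omega_3}$?}
The results of \cite{V1} make forcibility and consistency agree for the $\Pi_2$-sentences of $H_{\omega_2}$. Theorem \ref{thm:omega} shows that their agreement for $V_{\delta_0}$ is the full $\Omega$ Conjecture. We do not know where between these two levels the problem becomes equivalent to the conjecture.

A witness for $\phi$ can be collapsed into $H_{\omega_2}$ as easily as into $V_{\delta_0}$. What is missing is an analogue of Theorem \ref{thm:sound}: the proof of Claim \ref{cl:super} needs extenders of $V$ lying inside the structure whose ground we consider.

\end{document}
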